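\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathfrak A}
\newcommand{\Y}{\mathfrak Y}
\newcommand{\CC}{\mathbb C}
\newcommand{\End}{\operatorname{End}}
\newcommand{\SSpec}{\operatorname{SSpec}}

\title[Graded chains and projective representations]{A short proof of the Vershik--Sergeev theorem on $\mathbb Z_2$-graded chains and projective representations of the symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Gelfand--Tsetlin superalgebra of a chain of semisimple $\mathbb Z_2$-graded algebras is the block-diagonal part of the last algebra of the chain. For projective representations of the symmetric groups, we read off its spectrum from the poles of one rational function. The classification of the irreducible modules and Young's seminormal form follow. No class sums, no count of representations and no explicit model of the modules are needed.
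\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Vershik and Sergeev \cite{VS} extended the inductive method of Okounkov and Vershik \cite{OV} to $\mathbb Z_2$-graded algebras. Their main result has a general half and a concrete half. The general half \cite[Theorem 5.4]{VS} says that the irreducible modules of a graded chain have simple and disjoint spectra with respect to the Gelfand--Tsetlin superalgebra. The concrete half \cite[Theorems 6.4 and 6.10]{VS} concerns projective representations of the symmetric groups. It says that this superalgebra is generated by the odd Young--Jucys--Murphy (YJM) elements $\pi_k$, that its spectrum consists of the standard shifted tableaux, and that the irreducible modules correspond to the shapes of these tableaux. In this paper we give short proofs of both halves.

The classification by strict partitions is due to Schur \cite{Sch}, the analogs of Young's forms to Nazarov \cite{N1,N2}, and the elements $\pi_k$ to Sergeev \cite{Se}. Later treatments and extensions include \cite{Wa,HKS,WW,KMS,LS}. The inductive proofs known to us establish two inclusions by different means. First, an analysis of two and three consecutive YJM-elements imposes local conditions on a point of the spectrum, and a combinatorial argument turns these conditions into a tableau. Then every tableau is shown to occur, either by counting the irreducible modules or by writing down matrices and checking the defining relations. In \cite{VS} all this is preceded by a computation of supercenters and supercentralizers in terms of class sums.

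We replace these steps by one identity. Take the resolvent of $\pi_{n+1}^2$ and erase the terms that do not belong to the $n$th algebra of the chain. A few lines of computation show that the result is a product. On the eigenspace of a tableau of shape $\lambda$ the product telescopes to
$$
G_\lambda(v)=\frac1v\prod_i\frac{v-q(\lambda_i-1)}{v-q(\lambda_i)},\qquad q(m)=\frac{m(m+1)}2 .
$$
The poles of this function are exactly the possible next eigenvalues. They are also exactly the values of $q$ at the contents of the cells that can be added to $\lambda$. So both inclusions are obtained at once, and the same function supplies the central idempotents. From the usual proof we keep only the intertwining elements and the fact that tableaux of the same shape are joined by admissible transpositions.

The function $G_\lambda$ is not new. For ordinary representations, its analog is the Cauchy transform of Kerov's transition measure \cite{Ke}, which Biane \cite{B} related to the YJM-elements. Projective versions are found in the papers of Petrov \cite{P}, Kvinge, O\u guz and Reeks \cite{KOR}, and Hora \cite{H}; there the branching rule is taken as known. Recursions of the kind used below appear for Brauer algebras in \cite{N3} and for Hecke algebras in \cite{IO}. In Heisenberg categories they are called bubble slides \cite{Kh,KOR,BS}, and they are applied to spectral questions in \cite{BSW,BS}. What we add is the observation that such a recursion can be proved first, directly in the algebra, and that the whole theorem then follows quickly. We have not found this derivation in the literature.

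The second section lists the textbook facts on graded algebras that we use. The third proves the general half of the theorem, and the fourth proves the concrete half. The last section, which is not needed for the main theorem, derives the two seminormal forms. No result of \cite{VS}, and no previously known fact about representations of the symmetric groups, is assumed.

\section{Main definitions}

Algebras and modules are finite-dimensional over $\CC$ and $\mathbb Z_2$-graded. Subalgebras are graded and contain the identity. We write $p(x)$ for the parity of a homogeneous element and $\theta$ for the parity automorphism. An irreducible module is identified with the module obtained from it by changing the parity.

\begin{definition}
For $B\subset A$, the supercentralizer $SZ(A,B)$ is the span of the homogeneous $x\in A$ such that $xb=(-1)^{p(x)p(b)}bx$ for all homogeneous $b\in B$. The supercenter of $A$ is $SZ(A)=SZ(A,A)$.
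\end{definition}

We use two standard facts; see \cite{J} or \cite[Chapter 12]{KL}.

\smallskip
(F1) A graded algebra that is semisimple as an ordinary algebra is a direct sum of simple graded algebras. The identities of these components, called the \emph{minimal central idempotents}, form a basis of the supercenter. A simple graded algebra has a unique irreducible module $V$. It is either $\End(V)$ (type $M$) or the commutant in $\End(V)$ of an odd involution (type $Q$), and $V$ is said to have the same type. If the grading is forgotten, a module of type $M$ stays irreducible, and one of type $Q$ splits into two nonisomorphic irreducible modules.

\smallskip
(F2) The Clifford algebra $\mathcal C_m$, with odd anticommuting generators $c_1,\dots,c_m$ and $c_i^2=1$, is simple. It has type $M$ for even $m$ and type $Q$ for odd $m$. Its irreducible module has dimension $2^{\lceil m/2\rceil}$.

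\begin{lemma}\label{corner}
Let $A$ be simple with irreducible module $V$, and let $e\in A$ be a nonzero even idempotent. Then $eAe$ is simple of the same type, with irreducible module $eV$.
\end{lemma}

\begin{proof}
The algebra $eAe$ is either $\End(eV)$ or the commutant of the restriction of the odd involution to $eV$.
\end{proof}

\section{Gelfand--Tsetlin algebras}

Let $\Y=\langle\CC=A(1)\subset A(2)\subset\dots\subset A(n)\rangle$ be a chain of semisimple graded algebras.

\begin{definition}
The Gelfand--Tsetlin superalgebra $SGZ(\Y)$ is generated by the algebras $SZ(A(k+1),A(k))$, $1\le k<n$. The algebra $SZ(\Y)$ is generated by the supercenters $SZ(A(k))$, $1\le k\le n$. A path is a sequence $T=(z_1,\dots,z_n)$, where $z_k$ is a minimal central idempotent of $A(k)$, such that $e_T=z_1\cdots z_n\neq0$.
\end{definition}

The $z_k$ commute. So the $e_T$ are orthogonal idempotents with sum $1$, and they form a basis of $SZ(\Y)$.

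\begin{thm}\label{general}
The algebra $SGZ(\Y)$ is semisimple, and its decomposition into simple components is
\begin{equation}\label{blocks}
SGZ(\Y)=\bigoplus_T e_TA(n)e_T .
\end{equation}
The restriction of an irreducible $A(n)$-module to $SGZ(\Y)$ is multiplicity-free, and all its irreducible components have the type of that module. Different irreducible $A(n)$-modules have no component in common.
\end{thm}

We need a classical property of simple algebras (cf.\ \cite{W}).

\begin{lemma}\label{wall}
If $B\subset A$ and $B$ is simple, then $A=B\cdot SZ(A,B)$.
\end{lemma}

\begin{proof}
Let $B$ have type $M$, with homogeneous matrix units $u_{ij}$. For homogeneous $x\in A$ put
$$
x_{ij}=\sum_k(-1)^{\xi\,p(u_{ki})}u_{ki}xu_{jk},\qquad \xi=p(x)+p(u_{ij}).
$$
Then $x_{ij}$ has parity $\xi$ and supercommutes with every matrix unit, and $u_{ij}x_{ij}=\pm u_{ii}xu_{jj}$. Hence $x=\sum\pm u_{ij}x_{ij}$.

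If $B$ has type $Q$, then $B=B_0\oplus B_0c$, where $B_0$ is a matrix algebra and $c$ is an odd involution commuting with $B_0$. By the first case it suffices to treat a homogeneous $x$ that commutes with $B_0$. Put $x_\pm=\frac12(x\pm(-1)^{p(x)}cxc)$. Both $x_+$ and $cx_-$ supercommute with $B$, and $x=x_++c(cx_-)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
An element of $SZ(A(k+1),A(k))$ commutes with $z_j$ for $j\le k$ because $z_j$ is an even element of $A(k)$. It commutes with $z_j$ for $j>k$ because $z_j$ is central in $A(j)$. So $SGZ(\Y)$ commutes with all $e_T$, and lies in the right-hand side of \eqref{blocks}.

Conversely, fix a path and put $f_k=z_1\cdots z_k$. Lemma \ref{wall}, applied to $z_kA(k)\subset z_kA(k+1)z_k$, gives $z_kA(k+1)z_k\subset A(k)\cdot SZ(A(k+1),A(k))$. Therefore
$$
f_{k+1}A(k+1)f_{k+1}\subset f_kA(k)f_k\cdot SZ(A(k+1),A(k))\,z_{k+1}.
$$
Since $z_{k+1}\in SZ(A(k+1),A(k))$, induction on $k$ yields $f_kA(k)f_k\subset SGZ(\Y)$. This proves \eqref{blocks}.

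Let $V$ be the irreducible module of a component $zA(n)$. Then $V=\bigoplus e_TV$, the sum being over the paths that end at $z$. By Lemma \ref{corner}, $e_TA(n)e_T$ is simple of the same type as $V$, and $e_TV$ is its irreducible module. Different paths give different summands of \eqref{blocks}, and the theorem follows.
\end{proof}

\section{Projective representations of the symmetric groups}

Proper projective representations of $S_n$ are described by Schur's algebra $\A_n$. It has odd generators $\tau_1,\dots,\tau_{n-1}$ and relations
$$
\tau_i^2=1,\qquad \tau_i\tau_{i+1}\tau_i=\tau_{i+1}\tau_i\tau_{i+1},\qquad \tau_i\tau_j=-\tau_j\tau_i\quad(|i-j|>1).
$$
We put $\A_0=\A_1=\CC$ and $s_i=(i,i+1)$. These are the Coxeter relations up to signs. So the product $t_w$ of the $\tau_i$ along a word for $w\in S_n$ depends on the word only through its sign, and the $t_w$ span $\A_n$.

In the ordinary tensor product of $\mathcal C_n$ and $\CC[S_n]$, the elements $\tau_{ij}=\frac1{\sqrt2}(c_i-c_j)\otimes(i,j)$ satisfy
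\begin{equation}\label{conj}
\tau_{ij}=-\tau_{ji},\qquad \tau_{ij}^2=1,\qquad \tau_{k,k+1}\,\tau_{ij}\,\tau_{k,k+1}=-\tau_{s_k(i)s_k(j)} .
\end{equation}
Hence $\tau_i\mapsto\tau_{i,i+1}$ defines a homomorphism. The images of the $t_w$ are linearly independent, so the $t_w$ form a basis of $\A_n$. We identify $\A_n$ with its image; then $\tau_{ij}=\pm t_{(i,j)}$.

Declare this basis orthonormal. Left multiplication by $\tau_i$ is then a self-adjoint operator, so $\A_n$ is a $*$-algebra of operators with $\tau_{ij}^*=\tau_{ij}$. In particular, it is semisimple.

\begin{definition}[\cite{Se}]
The YJM-elements are $\pi_k=\tau_{1k}+\dots+\tau_{k-1,k}$, with $\pi_1=0$. We write $y_k=\pi_k^2$.
\end{definition}

The $\pi_k$ are self-adjoint, and \eqref{conj} gives
\begin{equation}\label{hecke}
\tau_i\pi_i+\pi_{i+1}\tau_i=1,\qquad \tau_i\pi_j=-\pi_j\tau_i\quad(j\ne i,i+1).
\end{equation}
Thus $\pi_k$ supercommutes with $\A_{k-1}$. It follows that the $\pi_k$ anticommute, and that each $y_k$ commutes with all $\pi_j$. Let $\SSpec(n)$ be the joint spectrum of the commuting self-adjoint elements $y_1,\dots,y_n$.

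We regard a strict partition $\lambda$ both as its set of parts and as a shifted diagram, with $r(\lambda)$ rows. A \emph{tableau} always means a standard shifted tableau. This is a sequence of strict partitions $T=(\varnothing=\lambda^0,\lambda^1,\dots,\lambda^n)$ in which each step adds one cell. The \emph{content} $b_k$ of the $k$th cell is the length of its row just before the cell is added; equivalently, it is the column number minus the row number. A cell of content $m\geq0$ can be added to $\lambda$ if and only if
\begin{equation}\label{addable}
m\in\lambda\cup\{0\}\quad\text{and}\quad m+1\notin\lambda .
\end{equation}
In particular, $b_k\ne b_{k+1}$, and the contents determine $T$. Put
$$
q(m)=\tfrac12m(m+1),\qquad a_k=q(b_k),\qquad a(T)=(a_1,\dots,a_n).
$$

\begin{thm}\label{main}
Let $\Y=\langle\A_1\subset\dots\subset\A_n\rangle$.

{\rm1)} The map $T\mapsto a(T)$ is a bijection from the tableaux with $n$ cells onto $\SSpec(n)$. Let $e_T$ denote the joint spectral projection of $y_1,\dots,y_n$ at $a(T)$.

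{\rm2)} If $T$ has shape $\lambda$, then $e_T\A_ne_T$ is generated by the elements $\pi_ke_T$ and is isomorphic to $\mathcal C_{n-r(\lambda)}$.

{\rm3)} The sums $z_\lambda=\sum_{T\text{ of shape }\lambda}e_T$ are the minimal central idempotents of $\A_n$. So the irreducible modules $V^\lambda$ are indexed by the strict partitions of $n$, and $V^\lambda=\bigoplus_{T\text{ of shape }\lambda}e_TV^\lambda$. Each summand is an irreducible Clifford module of dimension $2^{\lceil(n-r(\lambda))/2\rceil}$. The module $V^\lambda$ has type $M$ if $n-r(\lambda)$ is even, and type $Q$ otherwise.

{\rm4)} $SGZ(\Y)=\CC[\pi_1,\dots,\pi_n]$ and $SZ(\Y)=\CC[\pi_1^2,\dots,\pi_n^2]$. The algebra $SZ(\A_n,\A_{n-1})$ is generated by $SZ(\A_{n-1})$ and $\pi_n$.
\end{thm}

\begin{remark}{\rm
In the arXiv text of \cite[Theorem 6.10]{VS}, the vectors $(b_1,\dots,b_n)$ are described as the ordinary content vectors with nonnegative entries. This should not be read literally: $(0,1,0)$ occurs, and it is not the content vector of an ordinary tableau. The introduction of \cite{VS} and the end of the proof there show that shifted tableaux are meant, as in 1).}
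\end{remark}

The proof takes three lemmas. Define $E_n\colon\A_{n+1}\to\A_n$ by $E_n(t_w)=t_w$ for $w\in S_n$ and $E_n(t_w)=0$ otherwise. This is a map of $\A_n$-bimodules, and it has two further properties.

\smallskip
(E1) \emph{If $x\in\A_n$ is even, then $E_n(\tau_nx\tau_n)=E_{n-1}(x)$.} Indeed, let $w\in S_n$ be even. Then $s_nws_n\in S_n$ only if $w\in S_{n-1}$, and in that case $t_w$ commutes with $\tau_n$.

\smallskip
(E2) \emph{If $e\in\A_{n+1}$ is a nonzero idempotent, then $E_n(e)\ne0$.} Indeed, the coefficient of $1$ in $e$ is the trace of left multiplication by $e$, divided by $(n+1)!$.

\begin{lemma}\label{resolvent}
For large real $v$, the element $G_n(v)=E_n\bigl((v-y_{n+1})^{-1}\bigr)$ is central in $\A_n$, and
\begin{equation}\label{product}
G_n(v)=\frac1v\prod_{k=1}^n\frac{(v-y_k)^2}{(v-y_k)^2-(v+y_k)} .
\end{equation}
\end{lemma}

\begin{proof}
The element is central because $y_{n+1}$ commutes with $\A_n$. Clearly $G_0=1/v$. For $n\ge1$, write $\tau,\pi,\pi',y,y'$ for $\tau_n,\pi_n,\pi_{n+1},y_n,y_{n+1}$, and put
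$$
d=\pi'-\pi,\qquad R=(v-y)^{-1},\qquad R'=(v-y')^{-1}.
$$
These three elements commute, and $d^2=y+y'$. Using $\pi'\tau=1-\tau\pi$ twice, we get $y'\tau-\tau y=d$, that is, $R'\tau=\tau R+RdR'$. Multiply by $\tau$ on the right and use the same relation once more:
$$
R'=\tau R\tau+Rd\,R'\tau=\tau R\tau+R\,d\tau\,R+R^2(y+y')R' .
$$
Now substitute $d\tau=1-\tau\pi-\pi\tau$ and $(y+y')R'=(v+y)R'-1$. The two terms $R^2$ cancel, leaving
$$
\bigl(1-(v+y)R^2\bigr)R'=\tau R\tau-R(\tau\pi+\pi\tau)R .
$$
Apply $E_n$. The last term disappears, because $R,\pi\in\A_n$ and $E_n(\tau)=0$. By (E1) we obtain $(1-(v+y)R^2)G_n=G_{n-1}$, which gives \eqref{product}.
\end{proof}

The denominators in \eqref{product} factor by the identity
\begin{equation}\label{factor}
(v-q(b))^2-(v+q(b))=(v-q(b-1))(v-q(b+1)).
\end{equation}

\begin{lemma}\label{spectrum}
Assertion {\rm1)} of the theorem holds, and each $z_\lambda$ is central in $\A_n$.
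\end{lemma}

\begin{proof}
We use induction on $n$, starting from the empty tableau. Assume 1) for $n$, and let $T$ be a tableau of shape $\lambda$ with $n$ cells. Multiply \eqref{product} by $e_T$. By \eqref{factor} and the equality $q(-1)=q(0)$, a row of length $m$ contributes
$$
\prod_{b=0}^{m-1}\frac{(v-q(b))^2}{(v-q(b-1))(v-q(b+1))}=\frac{v-q(m-1)}{v-q(m)} .
$$
Hence $G_n(v)e_T=G_\lambda(v)e_T$, where
$$
G_\lambda(v)=\frac1{v-q(0)}\prod_{m\in\lambda}\frac{v-q(m-1)}{v-q(m)} .
$$
The numbers $q(m)$, $m\ge0$, are distinct. The factor $v-q(m)$ occurs in the denominator when $m\in\lambda\cup\{0\}$, and in the numerator when $m+1\in\lambda$. So the poles of $G_\lambda$ are exactly the $q(m)$ with $m$ satisfying \eqref{addable}.

On the other hand, let $e_{T,a}$ be the product of $e_T$ and the spectral projection of $y_{n+1}$ at $a$. By the definition of $G_n$,
$$
G_\lambda(v)e_T=\sum_a\frac{E_n(e_{T,a})}{v-a}.
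$$
By (E2), the poles of the right-hand side are exactly those $a$ for which $e_{T,a}\ne0$. Comparing the two descriptions of the poles proves 1) for $n+1$.

Finally, $G_n(v)=\sum_\lambda G_\lambda(v)z_\lambda$. The function $G_\lambda$ determines $\lambda$: its orders at $q(0),q(1),\dots$ tell in turn whether $1,2,\dots$ are parts of $\lambda$. So for a suitable $v$ the numbers $G_\lambda(v)$ are distinct, and each $z_\lambda$ is a polynomial in the central element $G_n(v)$.
\end{proof}

For example, $G_{(2)}(v)=\frac{v-1}{v(v-3)}$, and the poles $0$ and $3$ lead to the shapes $(2,1)$ and $(3)$.

Since $b_i\ne b_{i+1}$ in every tableau, $y_i-y_{i+1}$ is invertible. We can therefore introduce the usual intertwining elements (cf.\ \cite{N2,VS}) by
$$
\tau_i=\delta_i+\phi_i,\qquad \delta_i=\frac{\pi_i-\pi_{i+1}}{y_i-y_{i+1}} .
$$
Call $s_i$ \emph{admissible} for $T$ if $|b_i-b_{i+1}|\geq2$. In that case the cells containing $i$ and $i+1$ are not neighbours, and exchanging these entries gives a tableau $s_iT$ of the same shape.

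\begin{lemma}\label{inter}
We have
\begin{equation}\label{phi}
\phi_i\pi_j=-\pi_{s_i(j)}\phi_i,\qquad \phi_i^2=1-\frac{y_i+y_{i+1}}{(y_i-y_{i+1})^2}.
\end{equation}
If $s_i$ is admissible for $T$, then $\phi_ie_T=e_{s_iT}\phi_i\neq0$. Otherwise $\phi_ie_T=0$.
\end{lemma}

\begin{proof}
The element $\delta_i$ satisfies the relations \eqref{hecke} in place of $\tau_i$. Subtracting gives the first formula for $j\ne i+1$. The case $j=i+1$ is the adjoint of the case $j=i$. Consequently $\phi_i$ commutes with $\pi_i-\pi_{i+1}$ and anticommutes with $y_i-y_{i+1}$, so it anticommutes with $\delta_i$. Hence $1=\tau_i^2=\delta_i^2+\phi_i^2$, which is the second formula.

By \eqref{factor}, $\phi_i^2e_T=0$ if and only if $|b_i-b_{i+1}|=1$. As $\phi_i$ is self-adjoint, this is also the condition for $\phi_ie_T=0$. The equality $\phi_ie_T=e_{s_iT}\phi_i$ follows from $\phi_iy_j=y_{s_i(j)}\phi_i$.
\end{proof}

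Let $T_0$ be the tableau of shape $\lambda$ filled row by row. For $T$ of the same shape, write $T=w_TT_0$ with $w_T\in S_n$, and let $l(T)$ be the length of $w_T$. If $l(s_iw_T)<l(w_T)$, then $i+1$ stands in a higher row than $i$. That row is strictly longer than the row of $i$ after step $i$, so $b_{i+1}\ge b_i+2$ and $s_i$ is admissible for $T$. By induction on $l(T)$,
\begin{equation}\label{connect}
\text{every reduced word for $w_T$ leads from $T_0$ to $T$ by admissible steps.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Assertion 1) is contained in Lemma \ref{spectrum}.

2) Let $\mu$ be a strict partition of $n\geq1$. In $\A_{n+1}$, the element $z_\mu$ is the sum of the $e_T$ over the tableaux $T$ with $n+1$ cells and $\lambda^n=\mu$. An admissible $s_n$ changes $\lambda^n$, so $z_\mu\phi_nz_\mu=0$ by Lemma \ref{inter}. Thus $z_\mu\tau_nz_\mu=z_\mu\delta_n$, and $\delta_n$ is a polynomial in $\pi_n$ and $\pi_{n+1}$. Now $\A_{n+1}=\A_n+\A_n\tau_n\A_n$, and $z_\mu$ commutes with $\A_n$. Hence
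\begin{equation}\label{step}
z_\mu\A_{n+1}z_\mu=\sum_{j\ge0}z_\mu\A_n\pi_{n+1}^j .
\end{equation}
If $T$ extends a tableau $T'$ of shape $\mu$, it follows that
$$
e_T\A_{n+1}e_T=\sum_{j\geq0} e_{T'}\A_ne_{T'}\,\pi_{n+1}^je_T .
$$
By induction, for every tableau $T$ with $n$ cells the algebra $e_T\A_ne_T$ is generated by the $\pi_ke_T$. These elements anticommute, and their squares are $a_ke_T$. Exactly $r(\lambda)$ of the $a_k$ vanish, and the corresponding $\pi_ke_T$ are zero because they are self-adjoint. So $e_T\A_ne_T$ is a nonzero quotient of the simple algebra $\mathcal C_{n-r(\lambda)}$, and is isomorphic to it.

3) As $e_T\A_ne_T$ is simple, $e_T$ lies in a single simple component of $\A_n$. If $s_i$ is admissible for $T$, then $e_{s_iT}\A_ne_T\ne0$ by Lemma \ref{inter}, so $e_{s_iT}$ lies in the same component. By \eqref{connect}, $z_\lambda$ lies in one component. Being a nonzero even central idempotent, it is the identity of that component. The $z_\lambda$ sum to $1$, so there are no other components. The rest follows from 2), Lemma \ref{corner} and (F2).

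4) A product $z_{\lambda^1}\cdots z_{\lambda^n}$ equals $e_T$ if the $\lambda^k$ form a tableau $T$, and is zero otherwise. So the paths of Section 3 are the tableaux, and the two meanings of $e_T$ agree. Hence $SZ(\Y)$, the span of the $e_T$, is $\CC[y_1,\dots,y_n]$. By \eqref{blocks} and 2), $SGZ(\Y)=\CC[\pi_1,\dots,\pi_n]$.

An element $x\in SZ(\A_{n+1},\A_n)$ commutes with all $z_\mu$. By \eqref{step}, $x=\sum x_j\pi_{n+1}^j$ with $x_j\in\A_n$. The automorphisms $u\mapsto\tau_i\theta(u)\tau_i$, $i<n$, generate a finite group whose fixed points form $SZ(\A_{n+1},\A_n)$. This group preserves $\A_n$ and fixes $\pi_{n+1}$. Averaging over it, we may take $x_j\in SZ(\A_n)$.
\end{proof}

\section{Young's seminormal form}

Fix a strict partition $\lambda$ of $n$. The seminormal forms describe the action of $\tau_i$ after each eigenspace $e_TV$ has been identified with $e_{T_0}V$. The following observation, familiar for ordinary representations, makes it unnecessary to compute braid relations for the $\phi_i$.

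\begin{lemma}\label{leading}
If $S$ and $T=s_{i_1}\cdots s_{i_m}S$ are tableaux with $l(T)=l(S)+m$, then
$$
\phi_{i_1}\cdots\phi_{i_m}e_S=e_T\,\tau_{i_1}\cdots\tau_{i_m}e_S .
$$
\end{lemma}

\begin{proof}
All the steps are admissible by \eqref{connect}. Expand the right-hand side using $\tau_i=\delta_i+\phi_i$. Each $\delta_i$ preserves the eigenspaces, and each $\phi_i$ raises $l$ by at most one. So only the term with $m$ factors $\phi$ reaches $T$.
\end{proof}

For the algebra $\A_n$, let $\gamma_j=\pi_j/\sqrt{y_j}$, taken to be zero on the kernel of $y_j$. Put $\beta_i=\gamma_i-\gamma_{i+1}$ and $Q_i=\beta_i\phi_i$. For a reduced word $w_T=s_{i_1}\cdots s_{i_m}$, set
$$
Q_T=Q_{i_1}\cdots Q_{i_m}e_{T_0}.
$$

In the graded tensor product $\mathcal C_n\otimes\A_n$, put $\alpha_i=\sqrt{-1/2}\,(c_i-c_{i+1})$. Then $\alpha_i^2=-1$, $\alpha_i\alpha_{i+1}\alpha_i=\alpha_i+\alpha_{i+1}=\alpha_{i+1}\alpha_i\alpha_{i+1}$, and $\alpha_i\alpha_j=-\alpha_j\alpha_i$ for $|i-j|>1$. So $s_i\mapsto-\alpha_i\tau_i$ defines a homomorphism $\sigma$ from $S_n$ to the invertible elements. Set
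$$
P_T=e_T\,\sigma(w_T)\,e_{T_0}.
$$

\begin{thm}\label{young}
The element $Q_T$ does not depend on the reduced word. In any module $V$ over the respective algebra, $Q_T$ and $P_T$ map $e_{T_0}V$ bijectively onto $e_TV$. Let $a(T)=(a_1,\dots,a_n)$, let $\kappa$ be the number of nonzero numbers among $a_i,a_{i+1}$, and put
$$
D=\frac{\pi_i-\pi_{i+1}}{a_i-a_{i+1}},\qquad \rho=1-\frac{a_i+a_{i+1}}{(a_i-a_{i+1})^2}.
$$

{\rm(i)} If $\rho=0$, then $\tau_iQ_T=DQ_T$ and $\tau_iP_T=DP_T$.

{\rm(ii)} If $\rho\ne0$ and $l(s_iT)>l(T)$, then
$$
\tau_iQ_T=DQ_T+\kappa^{-1}\beta_iQ_{s_iT},\qquad \tau_iP_T=DP_T+\alpha_iP_{s_iT}.
$$

{\rm(iii)} If $\rho\ne0$ and $l(s_iT)<l(T)$, then
$$
\tau_iQ_T=DQ_T+\rho\,\beta_iQ_{s_iT},\qquad \tau_iP_T=DP_T+\rho\,\alpha_iP_{s_iT}.
$$
\end{thm}

\begin{proof}
By \eqref{phi}, $\phi_i\gamma_j=-\gamma_{s_i(j)}\phi_i$. So $\phi_i$ commutes with $\beta_i$, and
\begin{align*}
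Q_iQ_j&=-\beta_i\beta_j\,\phi_i\phi_j&&(|i-j|>1),\\
Q_iQ_jQ_i&=-\beta_i(\beta_i+\beta_j)\beta_j\,\phi_i\phi_j\phi_i&&(|i-j|=1).
\end{align*}
In the first line $\beta_i$ and $\beta_j$ anticommute. In the second, the coefficient $\beta_i^2\beta_j+\beta_i\beta_j^2$ is symmetric in $i$ and $j$, since the squares commute with all $\gamma_k$. By Lemma \ref{leading}, the $\phi$'s inside a reduced word obey the same braid and anticommutation relations as the $\tau$'s. So $Q_T$ is unchanged by braid moves, and these connect any two reduced words for $w_T$.

The $\alpha_i$ anticommute with all $\tau_j$ and $\phi_j$ and commute with the $e_T$. Hence Lemma \ref{leading} also gives $P_T=(-\alpha_{i_1}\phi_{i_1})\cdots(-\alpha_{i_m}\phi_{i_m})e_{T_0}$.

On the range of $e_T$ we have $\delta_i=D$, $\phi_i^2=\rho$ and $\beta_i^2=\kappa$. So at an admissible step $Q_i$ and $-\alpha_i\phi_i$ have the nonzero squares $\kappa\rho$ and $\rho$, which proves bijectivity. It remains to compute $\phi_iQ_T$ and $\phi_iP_T$. In case (i) both vanish by Lemma \ref{inter}. In case (ii), multiply $Q_{s_iT}=\beta_i\phi_iQ_T$ by $\beta_i$, and $P_{s_iT}=-\alpha_i\phi_iP_T$ by $\alpha_i$. In case (iii), multiply $Q_T=\beta_i\phi_iQ_{s_iT}$ and $P_T=-\alpha_i\phi_iP_{s_iT}$ by $\phi_i$.
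\end{proof}

\begin{remark}{\rm
Up to signs, these are the formulas of \cite[Theorems 6.11 and 6.13]{VS}; the denominator of $\rho$ is misprinted as $(a_i+a_{i+1})^2$ in the arXiv text. Relation \eqref{phi} moves every $\pi_j$ through the $\phi$'s. Thus the formulas reduce the action of the whole algebra to the Clifford action on $e_{T_0}V$ found in Theorem \ref{main}.}
\end{remark}

\begin{thebibliography}{BSW}

\bibitem[B]{B} Biane P., Representations of symmetric groups and free probability, Adv. Math. 138 (1998), 126--181.

\bibitem[BS]{BS} Brundan J., Savage A., Isomeric Heisenberg and Kac--Moody categorification I, {\tt arXiv:2511.18587}.

\bibitem[BSW]{BSW} Brundan J., Savage A., Webster B., Heisenberg and Kac--Moody categorification, {\tt arXiv:1907.11988}.

\bibitem[HKS]{HKS} Hill D., Kujawa J., Sussan J., Degenerate affine Hecke--Clifford algebras and type $Q$ Lie superalgebras, Math. Z. 268 (2011), 1091--1158.

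\bibitem[H]{H} Hora A., Dynamical spin limit shape of Young diagram and spin Jucys--Murphy elements for symmetric groups, {\tt arXiv:2309.06059}.

\bibitem[IO]{IO} Isaev A.\ P., Ogievetsky O.\ V., On representations of Hecke algebras, Czechoslovak J. Phys. 55 (2005), 1433--1441.

\bibitem[J]{J} J\'ozefiak T., Semisimple superalgebras, Lecture Notes in Math. 1352, Springer, 1988, 96--113.

\bibitem[KMS]{KMS} Kashuba I., Molev A., Serganova V., On the Jucys--Murphy method and fusion procedure for the Sergeev superalgebra, {\tt arXiv:2502.18096}.

\bibitem[Ke]{Ke} Kerov S.\ V., Transition probabilities for continual Young diagrams and the Markov moment problem, Funct. Anal. Appl. 27 (1993), 104--117.

\bibitem[Kh]{Kh} Khovanov M., Heisenberg algebra and a graphical calculus, Fund. Math. 225 (2014), 169--210.

\bibitem[KL]{KL} Kleshchev A., {\it Linear and Projective Representations of Symmetric Groups}, Cambridge Tracts in Mathematics 163, Cambridge University Press, 2005.

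\bibitem[KOR]{KOR} Kvinge H., O\u guz C.\ O., Reeks M., The center of the twisted Heisenberg category, factorial Schur $Q$-functions, and transition functions on the Schur graph, {\tt arXiv:1712.09626}.

\bibitem[LS]{LS} Li S., Shi L., Seminormal bases of cyclotomic Hecke--Clifford algebras, {\tt arXiv:2502.15170}.

\bibitem[N1]{N1} Nazarov M., Young's orthogonal form of irreducible projective representations of the symmetric group, J. London Math. Soc. (2) 42 (1990), 437--451.

\bibitem[N2]{N2} Nazarov M., Young's symmetrizers for projective representations of the symmetric group, Adv. Math. 127 (1997), 190--257.

\bibitem[N3]{N3} Nazarov M., Young's orthogonal form for Brauer's centralizer algebra, J. Algebra 182 (1996), 664--693.

\bibitem[OV]{OV} Okounkov A., Vershik A., A new approach to representation theory of symmetric groups, Selecta Math. (N.S.) 2 (1996), 581--605.

\bibitem[P]{P} Petrov L., Random walks on strict partitions, J. Math. Sci. (N.Y.) 168 (2010), 437--463.

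\bibitem[Sch]{Sch} Schur I., \"Uber die Darstellung der symmetrischen und der alternierenden Gruppe durch gebrochene lineare Substitutionen, J. Reine Angew. Math. 139 (1911), 155--250.

\bibitem[Se]{Se} Sergeev A., The Howe duality and the projective representations of symmetric groups, Represent. Theory 3 (1999), 416--434.

\bibitem[VS]{VS} Vershik A.\ M., Sergeev A.\ N., A new approach to the representation theory of the symmetric groups. IV. $\mathbb Z_2$-graded groups and algebras, {\tt arXiv:0801.2496}.

\bibitem[W]{W} Wall C.\ T.\ C., Graded Brauer groups, J. Reine Angew. Math. 213 (1964), 187--199.

\bibitem[Wa]{Wa} Wan J., Completely splittable representations of affine Hecke--Clifford algebras, J. Algebraic Combin. 32 (2010), 15--58.

\bibitem[WW]{WW} Wan J., Wang W., Lectures on spin representation theory of symmetric groups, Bull. Inst. Math. Acad. Sin. (N.S.) 7 (2012), 91--164.

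\end{thebibliography}
\end{document}
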